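# The secrecy capacity region of the degraded Gaussian multiple access wire-tap channel above −1.5 dB

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tekin and Yener gave an achievable region for the degraded Gaussian multiple access wire-tap channel. Apart from the sum rate, their matching converse assumes Gaussian inputs. We give an explicit necessary and sufficient condition for their perfect-secrecy region to be the capacity region over all codes. The condition holds for any number of users and any eavesdropper noise level whenever every user has SNR at least $1/\sqrt2$. When it fails, power control does strictly better, but by less than $0.085$ bit. For two users we also treat partial secrecy, where the published region needs a correction. The converse rests on a new sharp entropy inequality.

## 1. Model and previous results

Users $k\in\mathcal K=\{1,\dots,K\}$ send $X_k\in\mathbb R^n$ with $|X_k|^2\le nP_k$, where $P_k>0$. The receiver and the eavesdropper observe
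$$Y=X_1+\dots+X_K+N_1,\qquad Z=Y+N_2 .$$
The noises are independent white Gaussian vectors with variances $1$ and $s>0$. Put $\nu=1+s$. For $S\subseteq\mathcal K$, the symbols $X_S,P_S,R_S$ denote sums over $S$, and $W_S$ is the tuple of messages. Logarithms are natural.

Messages are independent and uniform, and encoders may use private randomness. The region $\mathcal C_\delta$ is the closure of the set of rates achievable with vanishing error probability and
$$H(W_S\mid Z)\ge\delta H(W_S)-o(n)\qquad\text{for all }S .$$
This is the collective secrecy constraint of [1], with the vanishing slack used in its proofs. Perfect secrecy is $\delta=1$.

Let $C(u)=\frac12\log(1+u)$ and
$$f(p,q)=C(p)-C\Big(\frac p{\nu+q}\Big)=\frac12\log\frac{(1+p)(\nu+q)}{\nu+p+q}.$$
Write $f_S=f(P_S,P_{S^c})$. The Tekin–Yener region is
$$\mathcal G=\{R\ge0:\ R_S\le f_S\text{ for all }S\}.$$

The best previous results known to me are the following.

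* Tekin and Yener [1, 2] gave the inner bound $\mathcal G\subseteq\mathcal C_1$ and found the sum capacity, through the bound
$$I(X_{\mathcal K};Y\mid Z)\le nf_{\mathcal K}.\tag{1}$$
For proper subsets, the outer bound of [1] contains the unknown input entropies, and it equals $f_S$ only for Gaussian inputs. This determines $\mathcal C_1$ only when $\mathcal G$ is the simplex $R_{\mathcal K}\le f_{\mathcal K}$. For $K\ge2$, that means every $P_k\ge s$.
* Ekrem and Ulukus [3] determined the two-user region to within half a bit along the individual rates.
* Tang, Liu, Spasojević and Poor [4] studied one user with a helper. On this channel they achieve $\min\{f(P_1,P_2),f_{\mathcal K}\}$. Their upper bounds are $C(P_1)$, $f_{\mathcal K}$ and $f(P_1,P_2)+\frac12\log\frac{2(\nu+P_1+P_2)}{2\nu+P_1+P_2}$. These meet the achievable rate only for $P_1\ge s$.
* Later work gives inner bounds with open messages or strong secrecy [5, 6, 7], and high-SNR approximations for general channel gains [8].

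## 2. New results

Let $\bar f$ be the concave envelope of $f$ on $[0,\infty)^2$. That is, $\bar f(P,Q)$ is the supremum of $\mathbb E f(p,q)$ over finitely supported $(p,q)\ge0$ with mean $(P,Q)$. Put
$$\psi(u)=\log(1+u)-\frac u{1+u},\qquad\text{so that}\qquad\psi'(u)=\frac u{(1+u)^2}.$$
For $P,Q>0$ define
$$p_*=\max\Big\{0,\ \sqrt{\tfrac{s^2}4+\tfrac{s(1+P)(\nu+P+Q)}{Q+s}}-1-\tfrac s2\Big\}\in[0,P),$$
$$\beta(P,Q)=\psi\Big(\frac{P-p_*}{1+p_*}\Big)+\psi\Big(\frac Q\nu\Big)-\psi\Big(\frac{P-p_*+Q}{\nu+p_*}\Big).$$

**Theorem 1.** Let $K\ge2$.

(a) $\mathcal C_1=\mathcal G$ if and only if
$$P_S\ge s\ \text{ or }\ \beta(P_S,P_{S^c})\ge0\qquad\text{for every nonempty }S\subsetneq\mathcal K.\tag{$\star$}$$
This holds if every $P_k\ge\min\{s,\frac1{2s}\}$. In particular, it holds for all $s$ if every $P_k\ge1/\sqrt2$.

(b) For all parameters, every $R\in\mathcal C_\delta$ satisfies
$$\delta R_S\le\bar f(P_S,P_{S^c})\le f_S+\tfrac12\log\tfrac98\qquad\text{for all }S.$$
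Thus $\mathcal G$ is always within $0.085$ bit of $\mathcal C_1$ in each constraint.

(c) If $s\ge1/\sqrt2$, then for all powers and all nonempty $S\subsetneq\mathcal K$,
$$\max_{R\in\mathcal C_1}R_S=\min\{\bar f(P_S,P_{S^c}),\,f_{\mathcal K}\}.$$

For $K=2$, part (c) gives the secrecy capacity with a helper.

**Theorem 2.** Let $K=2$ and assume $(\star)$. For every $\delta\in[0,1]$, the region $\mathcal C_\delta$ consists of the $R\ge0$ with
$$\delta R_T+R_{S\setminus T}\le C(P_S)-C\Big(\frac{P_T}{\nu+P_{T^c}}\Big)\qquad\text{for all }T\subseteq S\subseteq\{1,2\}.\tag{2}$$

Theorem 2 of [1] keeps only the cases $T=\emptyset$ and $T=S$, and as stated it is false for partial secrecy. Take its example $P_1=10$, $P_2=5$, $s=7$, $\delta=\frac12$. The point $R=(C(10/6),C(5))$ lies in the claimed region. It has $\delta R_1+R_2=\frac12\log\sqrt{96}$, which exceeds the bound $\frac12\log\frac{208}{23}$ in (2). Xu, Caire and Pan [5] found analogous missing constraints in a related inner bound.

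The main new tool is the following inequality, in which $s=0$ is allowed.

**Theorem 3.** Let $s\ge0$ and $P,Q>0$.

(a) Let $X,V\in\mathbb R^n$ be independent of each other and of the noises, with $\mathbb E|X|^2\le nP$ and $\mathbb E|V|^2\le nQ$. Then
$$F(X,V):=I(X;X+N_1)-I(X;X+V+N_1+N_2)\le n\bar f(P,Q).$$

(b) $\bar f(P,Q)=f(P,Q)$ if and only if $\beta(P,Q)\ge0$.

(c) $\beta(P,Q)\ge0$ if $2Ps\ge1$ or $P(Q+s)\ge3$, while $\beta(P,Q)<0$ if $2P(Q+s)<1$.

The bound in (a) is sharp. Independent Gaussian coordinates with varying variances approach it as $n\to\infty$.

**What remains open.** I do not determine the whole boundary of $\mathcal C_1$ when $(\star)$ fails. I also do not determine $\mathcal C_\delta$ for $0<\delta<1$ and $K\ge3$.

**Method.** We write the deficit in Theorem 3 as a combination of three relative entropies. We then deform the gains of $X$ and $V$, at different speeds, until one input disappears. The paths are chosen so that the main estimate is tight for two Gaussian inputs at once, with powers $(P,Q)$ and $(p_*,0)$. Projecting scores goes back to Stam [9]. Lemma 4 is a variance-drop inequality of the kind used in [10, 11]. Abbe and Zheng [12] studied how perturbing variances can improve on stationary Gaussian inputs in interference channels.

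## 3. A monotonicity lemma

Write $\langle U,U'\rangle=\mathbb E[U\cdot U']$ and $\|U\|^2=\langle U,U\rangle$. Let $(\mathsf B_r)$ be a standard Brownian motion in $\mathbb R^n$, with $X,V,\mathsf B$ independent.

**Lemma 4.** Let $0<r_1,r_2\le r$ and $\theta_1,\theta_2\in[0,1]$ satisfy $\theta_1r_1+\theta_2r_2\le r$. Every centered square-integrable function $w$ of $(X,V,\mathsf B_r)$ satisfies
$$\theta_1\|\mathbb E[w\mid X,\mathsf B_{r_1}]\|^2+\theta_2\|\mathbb E[w\mid V,\mathsf B_{r_2}]\|^2\le\|w\|^2 .$$

*Proof.* Expand $w$ in Hermite polynomials of $\mathsf B_r/\sqrt r$. Split each coefficient orthogonally into its mean, a centered function of $X$, a centered function of $V$, and a remainder. Grouping by Hermite degree $k$ gives an orthogonal sum
$$w=\sum_{k\ge0}\big(w_k^{\emptyset}+w_k^X+w_k^V+w_k^{XV}\big),\qquad w_0^\emptyset=0 .$$
Conditioning a Hermite polynomial of degree $k$ on $\mathsf B_{r_i}$ multiplies its squared norm by $(r_i/r)^k$ and preserves orthogonality. So the left side equals
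$$\sum_k\Big[\theta_1(r_1/r)^k\big(\|w_k^\emptyset\|^2+\|w_k^X\|^2\big)+\theta_2(r_2/r)^k\big(\|w_k^\emptyset\|^2+\|w_k^V\|^2\big)\Big].$$
Every component other than $w_0^\emptyset$ has total coefficient at most $1$. ∎

In the rest of this section and in Section 4, fix $\eta\ge0$ and independent, bounded, centered $X,V$. Let $N$ be an independent standard Gaussian vector. For $x,y\ge0$ with $\eta x<1$, put
$$Z_{x,y}=\sqrt x\,X+\sqrt y\,V+\sqrt{1-\eta x}\,N,\qquad \mathcal D(x,y)=2D\big(Z_{x,y}\,\big\|\,\mathcal N(0,(1+x+y)I)\big).$$
Define
$$G(a,b,x,y)=\mathcal D(a,0)+\mathcal D(0,b)-\mathcal D(x,y).$$
The laws involved are Gaussian mixtures with bounded centers. Hence $\mathcal D$ is continuous, and we may differentiate under the integral sign. A dot denotes $d/dt$.

**Lemma 5.** Let $a,b,x,y$ be positive, continuous, piecewise $C^1$ functions of $t$, with $x+y=t$ and $\eta a<1$. Suppose that some $\alpha(t)\in[0,1]$ satisfies:

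* (M1) $(1+t)\dot x=2\alpha+(t-1)x/t$;
* (M2) $\psi'(a)\dot a\ge\alpha\psi'(t)$ and $\psi'(b)\dot b\ge(1-\alpha)\psi'(t)$;
* (M3) $\alpha\le x/a\le1$ and $1-\alpha\le y/b\le1-\eta x$;
* (M4) $\eta=0$ or $\alpha=x/a$.

Then $G(a,b,x,y)$ is nondecreasing in $t$.

*Proof.* Since $\dot x+\dot y=1$, condition (M1) also gives
$$(1+t)\dot y=2(1-\alpha)+(t-1)y/t.\tag{3}$$
Write $Z=Z_{x,y}$, $A=Z_{a,0}$, $B=Z_{0,b}$ and $r=1-\eta x$. Let $\rho,\rho_A,\rho_B$ be their scores, that is, the gradients of their log-densities evaluated at the random points. Define the centered vectors
$$u_Z=\frac{Z+(1+t)\rho}t,\qquad u_A=\frac{A+(1+a)\rho_A}a,\qquad u_B=\frac{B+(1+b)\rho_B}b,$$
and the numbers
$$\zeta_1=\langle u_Z,\ X/\sqrt x+(1+\eta)\rho\rangle,\qquad\zeta_2=\langle u_Z,\ V/\sqrt y+\rho\rangle .$$
Since $\mathbb E[N\mid Z]=-\sqrt r\rho$, we have $x\zeta_1+y\zeta_2=t\|u_Z\|^2$.

*Derivatives.* We have
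$$\mathcal D(x,y)=-2h(Z)+n\log(2\pi(1+t))+\frac{\|Z\|^2}{1+t}.$$
Using $\frac d{dt}h(Z)=-\langle\rho,\dot Z\rangle$ and $\langle\rho,Z\rangle=-n$, we obtain
$$\frac d{dt}\mathcal D(x,y)=\frac t{1+t}\Big\langle u_Z,\,2\dot Z-\frac Z{1+t}\Big\rangle=\frac t{1+t}(\dot x\zeta_1+\dot y\zeta_2)-\frac{t^2}{(1+t)^2}\|u_Z\|^2 .$$
By (M1) and (3), this becomes
$$\frac d{dt}\mathcal D(x,y)=\psi'(t)\big[2\alpha\zeta_1+2(1-\alpha)\zeta_2-\|u_Z\|^2\big].\tag{4}$$
The same computation with a single input gives
$$\frac d{da}\mathcal D(a,0)=\psi'(a)\|u_A\|^2,\qquad\frac d{db}\mathcal D(0,b)=\psi'(b)\|u_B\|^2.\tag{5}$$

*Coupling.* Fix $t$, and put $r_1=x/a-\eta x$ and $r_2=y/b$. By (M3), both lie in $(0,r]$. Realize the three vectors as
$$Z=\sqrt xX+\sqrt yV+\mathsf B_r,\qquad A=\sqrt{\tfrac ax}\,(\sqrt xX+\mathsf B_{r_1}),\qquad B=\sqrt{\tfrac by}\,(\sqrt yV+\mathsf B_{r_2}).$$
The score of an independent sum is the conditional expectation of the score of a summand. Therefore $\mathbb E[\rho_A\mid Z]=\sqrt{x/a}\,\rho$ and $\mathbb E[\mathsf B_{r_1}\mid Z]=-r_1\rho$. It follows that $\langle u_Z,u_A\rangle=\sqrt{x/a}\,\zeta_1$. Likewise $\langle u_Z,u_B\rangle=\sqrt{y/b}\,\zeta_2$. Completing squares gives
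$$2\zeta_1-\|u_A\|^2\le\frac ax\|\mathbb E[u_Z\mid X,\mathsf B_{r_1}]\|^2,\qquad 2\zeta_2-\|u_B\|^2\le\frac by\|\mathbb E[u_Z\mid V,\mathsf B_{r_2}]\|^2 .$$

Take $\theta_1=\alpha a/x$ and $\theta_2=(1-\alpha)b/y$, which lie in $[0,1]$ by (M3). By (M4), $\theta_1r_1+\theta_2r_2=1-\theta_1\eta x=r$. Lemma 4 now yields
$$2\alpha\zeta_1+2(1-\alpha)\zeta_2-\|u_Z\|^2\le\alpha\|u_A\|^2+(1-\alpha)\|u_B\|^2 .$$
Together with (4), (5) and (M2), this gives $\dot G\ge0$. ∎

## 4. Construction of the paths

For $\kappa\in(0,1)$, consider the curve parametrized by $a>0$ with $\eta a<1$:
$$t=\frac{a+\kappa}{1-\kappa},\qquad x=\frac{a^2}{a+\kappa},\qquad y=t-x,\qquad\alpha=\frac xa.\tag{6}$$
Direct differentiation shows that it satisfies (M1) and $\psi'(a)\dot a=\alpha\psi'(t)$. Along it, put
$$\hat b=\frac y{1-\eta x},\qquad\gamma(a)=\psi(a)+\psi(\hat b)-\psi(t).$$

**Lemma 6.** If $\gamma(a)\ge0$, then $\gamma'(a)>0$.

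*Proof.* Primes denote $d/da$. Put
$$c=1-\eta a\in(0,1],\qquad\mu=(1+\eta)a,\qquad\omega=(1+\eta)\kappa,$$
$$g_1=\kappa+2a+a^2,\qquad g_2=\kappa+a-\eta a^2,\qquad g_3=\kappa g_1+(1-\kappa)g_2 .$$
Then $\hat b=\kappa g_1/((1-\kappa)g_2)$, and
$$\gamma'=\frac{\kappa^2g_1(g_1'g_2-g_1g_2')}{g_2g_3^2}-\frac\kappa{(1+a)^2}.$$
Define
$$\Theta=\kappa(1+a)g_1,\qquad\Xi=c^2-\omega(2-\kappa+\eta a^2),\qquad L=2\omega-c^2+\mu c .$$
Expansion verifies the two polynomial identities
$$g_2g_3=\Theta+a^2\Xi,\qquad(1+a)g_2(g_1'g_2-g_1g_2')=\Theta+2a^2\Xi+ag_1L .$$
Substituting them gives
$$\gamma'=\frac{\kappa a\Theta g_1}{(1+a)^2g_2^2g_3^2}\,M,\qquad\text{where}\quad M=L-\Gamma\Xi^2,\quad\Gamma=\frac{a^3}{\kappa(1+a)g_1^2}.$$

We show that $M'>0$ at every zero of $M$. This suffices, because $M(a)\le0$ then forces $M<0$ on $(0,a)$, and hence $\gamma(a)<\gamma(0+)=0$.

*There is no zero with $\Xi<0$.* If $\Xi<0$, then $0<-\Xi<\omega(2+a)-c^2$. From $g_1>a(2+a)$, $a/\kappa=\mu/\omega$ and $\mu<1+a$, we get $\Gamma<1/(\omega(2+a)^2)$. Therefore $\Gamma\Xi^2<\omega-c^2/(2+a)$. Since $\omega>c^2/(2+a)$ and $\mu c\ge ac^2$,
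$$M>\omega-c^2+\mu c+\frac{c^2}{2+a}>c^2\Big(\frac2{2+a}-1+a\Big)>0 .$$

*Zeros with $\Xi\ge0$.* Put
$$j=\frac\omega{c^2},\qquad m=\frac\mu c,\qquad\Lambda=\frac L{c^2}=2j-1+m,\qquad z=\frac a{\kappa+2a}\in(0,\tfrac12).$$
Then $M/c^2=\Lambda-\Gamma(\Xi/c)^2$. Since $c$ is nonincreasing, $a\Lambda'\ge m$ and $(\Xi/c)'\le0$. Also
$$a\Gamma'/\Gamma\le3-4a(1+a)/g_1\le3-4z .$$
At the zero we have $\Lambda=\Gamma(\Xi/c)^2\ge0$, and so
$$a\,(M/c^2)'\ge m-(3-4z)\Lambda .$$
It remains to show that $(3-4z)\Lambda<m$.

* If $j<\frac13$, then $\Lambda<m$. Using $3-4z\le1+\kappa/a$ and $m\kappa/a=jc\le j$, we get $(3-4z)\Lambda\le\Lambda+j=m-1+3j<m$.
* If $j\ge\frac13$, then $\Xi\le c^2$ and $\Gamma\le\mu z^2/\omega$ give $\Lambda\le\mu z^2/j\le3mz^2$. Since $(3-4z)z^2\le\frac14$, we get $(3-4z)\Lambda\le\frac34m$. ∎

**Proposition 7.** Let $0<x\le a$, $\eta a<1$, $y>0$, $t=x+y$ and $b=y/(1-\eta x)$. Assume
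$$\psi(a)+\psi(b)\ge\psi(t)\tag{7}$$
and
$$\frac{a^2}{1+a}\le\frac{xt}{1+t},\qquad\text{with equality if }\eta>0.\tag{8}$$
Then $G(a,b,x,y)\ge0$.

*Proof.* **Case 1: equality in (8).** Then $a<t$, and the given point lies on the curve (6) with $\kappa=1-\frac{1+a}{1+t}$. Along this curve define $b$ by
$$\psi(b)=\psi(t)-\psi(a)+\max\{\gamma(a),0\}.$$
By (7), this agrees with the given $b$ at the given point. By Lemma 6, $\max\{\gamma,0\}$ is nondecreasing and piecewise $C^1$. So (M2) holds, and (M1) and (M4) hold by construction.

For (M3), note that $\alpha=x/a<1$, and that $b\ge\hat b$ gives $y/b\le1-\eta x$. If $b=\hat b$, then $y/b=1-\eta x\ge1-x/a$. Otherwise $b\le t$, and $y/b\ge1-x/t\ge1-x/a$.

Thus Lemma 5 applies. As $a\downarrow0$ we have $x\to0$, while $b$ and $y$ both tend to $\kappa/(1-\kappa)$. So $G\to0$, and $G\ge0$ along the curve.

**Case 2: $\eta=0$.** Here $b=y$. Along any path satisfying (M1), equation (3) gives
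$$\psi'(y)\dot y-(1-\alpha)\psi'(t)=\frac{\alpha y^2(t^2-1)-(1-\alpha)x^2}{t(1+t)^2(1+y)^2}.\tag{9}$$
The same identity holds with $(x,\alpha)$ and $(y,1-\alpha)$ interchanged.

Suppose that $G<0$ at the given point, and let $t_0$ be its value of $t$. Let $\Omega$ be the set of $(a,x,y)$ with $0\le x\le a$, $y\ge0$ and $t\le t_0$ that satisfy (7) and (8). It is compact, since (8) forces $a\le t$. Among the minimizers of $G(a,y,x,y)$ on $\Omega$, choose one with least $t$.

At this point $G<0$. If $x=0$ then $a=0$, and if $y=0$ then $a=x$; in both cases $G=0$. Hence $x,y>0$. By Case 1, (8) is strict.

Let $\tilde a>a$ give equality in (8). Then $(\tilde a,x,y)$ lies on a curve (6), and $\gamma(\tilde a)>0$. Lemma 6 and (9), with $\alpha=x/\tilde a$, give
$$y^2(t^2-1)>x(\tilde a-x)>x(a-x)\ge0.\tag{10}$$

Starting at the minimizer, solve (M1) and $\psi'(a)\dot a=\alpha\psi'(t)$ backwards in $t$ for a short time, with
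$$b=y=t-x,\qquad\alpha=\frac{x^2}{x^2+y^2(t^2-1)}.$$
By (10), this is a smooth differential equation near the starting point, and $0<\alpha<x/a$ there. By (9), $\psi'(y)\dot y=(1-\alpha)\psi'(t)$. So $\psi(a)+\psi(y)-\psi(t)$ is constant and (7) persists. The strict inequality (8) persists by continuity.

We check that $x\le a$ also persists. This is clear unless $a=x$ at the start, in which case $\psi(x)+\psi(y)\ge\psi(t)$. The function $u\psi'(u)-\psi(u)$ vanishes at $0$, has derivative $u(1-u)/(1+u)^3$, and equals $\frac{10}9-\log3>0$ at $u=2$. Hence $\psi(u)/u$ is strictly increasing on $(0,2]$, which forces $t>2$. By the interchanged form of (9), $\frac d{dt}[\psi(x)-\psi(a)]$ has the sign of $\alpha y^2t^2(t^2-2)$, which is positive. So $x<a$ at slightly smaller $t$.

The path therefore stays in $\Omega$ and satisfies (M1)–(M4). By Lemma 5, $G$ does not increase as $t$ decreases. This contradicts the choice of the minimizer. ∎

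## 5. Proof of Theorem 3

**The tangent inequality.** Let $\ell_{P,Q}$ be the tangent plane of $f$ at $(P,Q)$. Both of its slopes are positive. The function $p\mapsto\ell_{P,Q}(p,0)-f(p,0)$ is convex. Its unique minimizer on $[0,\infty)$ is $p_*$, which is characterized by
$$\frac1{1+p_*}-\frac1{\nu+p_*}\le\frac1{1+P}-\frac1{\nu+P+Q},\qquad\text{with equality if }p_*>0.\tag{11}$$
Expanding the three logarithms in $f$ gives
$$\beta(P,Q)=2\min_{p\ge0}\,[\ell_{P,Q}(p,0)-f(p,0)].\tag{12}$$

We claim that if $\beta(P,Q)\ge0$, then all independent square-integrable $X,V$ satisfy
$$F(X,V)\le n\,\ell_{P,Q}\big(\|X\|^2/n,\ \|V\|^2/n\big).\tag{13}$$

Centering leaves $F$ unchanged and does not increase the right side, so assume that $X,V$ are centered. We may also assume that they are bounded. Indeed, with $\mathcal I(U)=I(U;U+N)$,
$$F=\mathcal I(X)+\mathcal I(V/\sqrt\nu)-\mathcal I((X+V)/\sqrt\nu),$$
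and $\mathcal I$ is continuous in $L^2$. To see the continuity, send $U'$ and $U-U'$ through independent Gaussian channels with noise variances $1-\epsilon$ and $\epsilon$, and add the outputs. This gives
$$\mathcal I(U)\le\mathcal I(U')-\tfrac n2\log(1-\epsilon)+\|U-U'\|^2/(2\epsilon).$$

Put $\Delta=P-p_*$. Apply Proposition 7 to the inputs $X/\sqrt\Delta$ and $V/\sqrt Q$, with
$$\eta=\frac{p_*}\Delta,\quad a=\frac\Delta{1+p_*},\quad b=\frac Q\nu,\quad x=\frac\Delta{\nu+p_*},\quad y=\frac Q{\nu+p_*}.$$
Condition (7) is $\beta\ge0$, and (8) is (11) multiplied by $\Delta$. The vectors $Z_{a,0}$, $Z_{0,b}$ and $Z_{x,y}$ are scalar multiples of $X+N$, $V+\sqrt\nu N$ and $X+V+\sqrt\nu N$. After undoing these scalings, their reference variances are $1+P$, $\nu+Q$ and $\nu+P+Q$. Hence
$$G=2n\,\ell_{P,Q}\big(\|X\|^2/n,\|V\|^2/n\big)-2F(X,V),$$
and (13) follows.

**Part (b).** We have $\bar f(P,Q)=f(P,Q)$ if and only if $\ell_{P,Q}\ge f$ on the quadrant. By (12), this implies $\beta\ge0$. Conversely, if $\beta\ge0$, then (13) for scalar Gaussian inputs gives $\ell_{P,Q}\ge f$.

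**Part (a).** With $q'=q+s$, we have $f(p,q)=C\big(pq'/(1+p+q')\big)$. The function $\tilde f(p,q)=C\big(pq'/(p+q')\big)$, extended by continuity, is a concave majorant of $f$. By the AM–GM inequality,
$$\bar f-f\le\tilde f-f=C\Big(\frac{pq'}{(p+q')(1+p)(1+q')}\Big)\le C(\tfrac18).\tag{14}$$

Let $\ell=\ell_0+\lambda_1p+\lambda_2q$ support $\bar f$ at $(P,Q)$. Since $\ell\ge f\ge0$, its coefficients are nonnegative. If $\lambda_2=0$, then letting $q\to\infty$ gives $\ell(P,Q)\ge C(P)$. If $\lambda_1=0$, then similarly $\ell(P,Q)\ge C(Q+s)$. Both contradict $\ell(P,Q)\le\tilde f(P,Q)$. So $\lambda_1,\lambda_2>0$.

The function $\ell-f$ is continuous, has infimum $0$, and grows linearly at infinity. Its zero set $\mathcal Z$ is therefore nonempty and compact. For each $\epsilon>0$ there is a constant $k_\epsilon$ with $\operatorname{dist}(\cdot,\mathcal Z)\le\epsilon+k_\epsilon(\ell-f)$. Averaging over laws that nearly attain $\bar f(P,Q)$ gives
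$$(P,Q)\in\operatorname{conv}\mathcal Z.\tag{15}$$

So $\mathcal Z$ contains a point $(P',Q')$ with $Q'>0$. Also $P'>0$, since $f(0,Q')=0<\ell(0,Q')$. Thus $\ell=\ell_{P',Q'}$, and $\beta(P',Q')\ge0$ by (12). Now (13) at $(P',Q')$ gives $F\le n\ell(P,Q)=n\bar f(P,Q)$.

**Part (c).** The Hessian determinant of $f$ at $(P,Q)$ has the sign of $2P(Q+s)-1$. If this is negative, then $\ell_{P,Q}$ does not majorize $f$, so $\beta<0$ by (b).

Suppose that $2Ps\ge1$, and put $J=\nu+P+Q$. The minimizer in (12) is unique, so the envelope theorem gives
$$\partial_Q\beta=\frac Q{(\nu+Q)^2}-\frac{Q+\Delta}{J^2}.$$
Using successively (11), $p_*\le P$, $2Ps\ge1$ and $J\ge\nu+P$,
$$\frac\Delta{Q+\Delta}\le\frac{(1+p_*)(1+P)}{(\nu+p_*)J}\le\frac{(1+P)^2}{(\nu+P)J}\le\frac{P(2\nu+P)}{(\nu+P)J}\le\frac PJ\Big(2-\frac PJ\Big)=1-\frac{(\nu+Q)^2}{J^2}.$$
This says that $\partial_Q\beta\ge0$. Since $\beta\to0$ as $Q\downarrow0$, we get $\beta\ge0$.

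Finally suppose that $P(Q+s)\ge3$. The function $f$ depends on $q$ and $s$ only through $q+s$, so by (b) it suffices to treat $s=0$. Put $T=P+Q$ and $k=PQ/(1+T)$. Then
$$\beta=\log(1+k)-\frac k{1+k}\cdot\frac{2+T}{1+T}.$$
Since $\log(1+k)\ge2k/(2+k)$, this is nonnegative when $kT\ge2$. That holds because $PQ\ge3$ and $T>2$. ∎

## 6. Proofs of the capacity theorems

### Converse

Fano's inequality and degradedness give
$$\delta H(W_S)\le I(W_S;Y\mid Z)+o(n)\le I(X_S;Y)-I(X_S;Z)+o(n).\tag{16}$$
The vectors $X_S$ and $X_{S^c}$ are independent. After centering, their second moments are at most $nP_S$ and $nP_{S^c}$. Also $I(X_S;Y)\le I(X_S;X_S+N_1)$. So Theorem 3(a), or (1) when $S=\mathcal K$, gives $\delta R_S\le\bar f(P_S,P_{S^c})$. With (14), this proves Theorem 1(b).

For any powers $(p_k)$ and $S\subseteq T$, we have
$$(1+p_T)(\nu+p_{T^c})-(1+p_S)(\nu+p_{S^c})=p_{T\setminus S}\,(s+p_{T^c}-p_S).\tag{17}$$
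The left side has the sign of $f(p_T,p_{T^c})-f(p_S,p_{S^c})$. If $P_S\ge s$, taking $T=\mathcal K$ gives $\delta R_S\le\delta R_{\mathcal K}\le f_{\mathcal K}\le f_S$. Combining this with Theorem 3(b),
$$(\star)\ \Longrightarrow\ \delta R_S\le f_S\quad\text{for all }S\text{ and all }R\in\mathcal C_\delta.\tag{18}$$

### Achievability with power control

A *schedule* is a finitely supported random vector $(p_k)\ge0$ with $\mathbb Ep_k=P_k$. Put
$$\mathsf c(S)=\mathbb E\,C(p_S),\qquad\mathsf e(S)=\mathbb E\,C\Big(\frac{p_S}{\nu+p_{S^c}}\Big),\qquad\varphi(S)=\mathsf c(S)-\mathsf e(S).$$
By concavity of the logarithm, $\mathsf c$ is submodular and $\mathsf e$ is supermodular. The next lemma is standard (compare [6, 7]); a proof is included for completeness.

**Lemma 8.** Let $R',L\ge0$ satisfy $\mathsf e(S)\le L_S\le\mathsf c(S)-R'_S$ for all $S$. Then each user $k$ can send two independent uniform indices, with rates tending to $R'_k$ and $L_k$, so that the receiver decodes all indices and the tuple $W'$ of first indices satisfies $I(W';Z)=o(n)$.

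*Proof.* Divide the $n$ coordinates according to the schedule. Multiply the rates by $1-\epsilon$ and the powers by $1-\epsilon/2$, and draw independent Gaussian codewords. The multiple access constraints then hold strictly, so the mean error probability vanishes.

Let $\imath_S=\log\frac{p(Z\mid X_S)}{p(Z)}$, with densities computed under the Gaussian input law. It is a sum of independent terms, with mean at most $n\mathsf e(S)+o(n)$ and variance $O(n)$. Group the tuples of second indices by the set $S$ on which they agree with the transmitted tuple. Jensen's inequality over the untransmitted codewords bounds the mean leakage by
$$\mathbb E\log\sum_Se^{\imath_S-n(1-\epsilon)L_S}\le K\log2+\sum_S\mathbb E\big(\imath_S-n(1-\epsilon)L_S\big)_+\le n\epsilon\sum_SL_S+o(n).$$

Replace each codeword that violates its power constraint by zero. This changes the transmission with probability $o(1)$. It therefore adds $o(1)$ to the error probability and, since $H(W')=O(n)$, adds $o(n)$ to the leakage. Select a good code and let $\epsilon\to0$ slowly. ∎

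Frank's separation theorem [13] states that if a supermodular function lies below a submodular one and both vanish at $\emptyset$, then some additive function lies between them. Apply it to $\mathsf e(S)$ and $\mathsf c(S)-R_S$. With Lemma 8, it shows that
$$\{R\ge0:\ R_S\le\varphi(S)\text{ for all }S\}\subseteq\mathcal C_1 .$$
The constant schedule gives $\mathcal G\subseteq\mathcal C_1$. Since $\varphi$ is nonnegative and submodular, the set on the left is the polymatroid with rank function $\min_{T\supseteq S}\varphi(T)$ [14]. Hence
$$\max_{R\in\mathcal C_1}R_S\ge\min_{T\supseteq S}\varphi(T).\tag{19}$$

Any finitely supported $(p,q)\ge0$ with mean $(P_S,P_{S^c})$ defines a schedule: take $p_k=pP_k/P_S$ for $k\in S$, and $p_k=qP_k/P_{S^c}$ otherwise. This schedule has $\varphi(S)=\mathbb Ef(p,q)$.

### Proof of Theorem 1(a)

If $(\star)$ holds, then (18) gives $\mathcal C_1=\mathcal G$. The stated sufficient condition follows from Theorem 3(c).

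Suppose that $(\star)$ fails at $S$. By Theorem 3(b), some schedule has $\varphi(S)>f_S$. Since $P_S<s$, identity (17) gives $f_T>f_S$ for every $T\supsetneq S$. Use that schedule with a small probability and the constant schedule otherwise. Then $\varphi(T)>f_S$ for every $T\supseteq S$. By (19), $\mathcal C_1$ is strictly larger than $\mathcal G$. ∎

### Proof of Theorem 1(c)

The upper bound was proved above. If $P_S\ge s$, then $f_T\ge f_{\mathcal K}$ for all $T\supseteq S$, so the constant schedule attains it.

Let $P_S<s$. Take $\ell$ and $\mathcal Z$ as in (15) for the point $(P_S,P_{S^c})$, so that $\bar f=\ell$ on $\operatorname{conv}\mathcal Z$. Since $2s^2\ge1$, Theorem 3 gives $\bar f=f$ on the line $p=s$; at $q=0$ this follows from concavity of $f(\cdot,0)$.

Each extreme point of $\operatorname{conv}\mathcal Z\cap\{p\le s\}$ is either an extreme point of $\operatorname{conv}\mathcal Z$ or a point of that line. In both cases it belongs to $\mathcal Z$. So $(P_S,P_{S^c})$ is a finite convex combination of points of $\mathcal Z$ with $p\le s$.

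The corresponding schedule has $\varphi(S)=\bar f(P_S,P_{S^c})$. By (17), it also has $\varphi(T)\ge\varphi(S)$ for all $T\supseteq S$. Now apply (19). ∎

### Proof of Theorem 2

*Converse.* The constraints (2) with $T=\emptyset$ are the usual multiple access bounds. Those with $T=S$ are (18). For $T=\{1\}$ and $S=\{1,2\}$, add (16) for user 1 to $H(W_2)\le I(X_2;Y\mid X_1)+o(n)$. This gives
$$n(\delta R_1+R_2)-o(n)\le I(X_1,X_2;Y)-I(X_1;Z)=I(X_{\mathcal K};Y\mid Z)+I(X_2;Z\mid X_1).$$
By (1), the right side is at most $n[f_{\mathcal K}+C(P_2/\nu)]$, which is the bound in (2). The case $T=\{2\}$ is symmetric.

*Achievability.* Use the constant schedule and $R'=\delta R$. By the constraints with $S=\{k\}$, the interval
$$\big[\max\{(1-\delta)R_k,\ \mathsf e(\{k\})\},\ \ \mathsf c(\{k\})-\delta R_k\big]$$
is nonempty for $k=1,2$. Put $\tau=\mathsf c(\mathcal K)-\delta R_{\mathcal K}$.

The four constraints with $S=\mathcal K$, together with $\mathsf e(\{1\})+\mathsf e(\{2\})\le\mathsf e(\mathcal K)$, show that the left endpoints sum to at most $\tau$ and that $\tau\ge\mathsf e(\mathcal K)$. The right endpoints sum to at least $\tau$, because $\mathsf c$ is subadditive. So we can choose $L_1,L_2$ in these intervals with $L_1+L_2=\tau$, and Lemma 8 applies.

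Place a fraction $\delta$ of each message in the first index. Place the rest in the second index, padded with private randomness. Then
$$H(W_S\mid Z)\ge H(W'_S\mid Z)\ge\delta H(W_S)-o(n)\qquad\text{for all }S.\qquad∎$$
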